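\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\hght}{\operatorname{ht}}
\newcommand{\ehk}{\operatorname{e}_{\mathrm{HK}}}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\mf}{\mathfrak}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\frq}[1]{{#1}^{[q]}}
\newcommand{\Rred}{R_{\mathrm{red}}}
\DeclareMathOperator{\Minh}{Minh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
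\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert--Kunz equimultiplicity at arbitrary primes]
{Hilbert--Kunz equimultiplicity at arbitrary primes and an analytic spread for tight closure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when Hilbert--Kunz multiplicity is unchanged by localization at a prime, without assuming that the ring is F-regular or that the quotient by the prime is regular. We also define an analytic spread for tight closure, which supplies the condition missing from Smirnov's equimultiplicity theorem. As applications, we prove a conjecture of Polstra and Smirnov on Frobenius Euler characteristics, and we show that every nonempty affine algebraic set is the maximum locus of Hilbert--Kunz multiplicity on a strongly F-regular hypersurface.
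\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$. Write $q$ for a power of $p$ and $\lambda$ for length. The Hilbert--Kunz multiplicity of an $\fm$-primary ideal $J$ is the limit
\[
\ehk(J)=\lim_{q\to\infty}\frac{\lambda(R/\frq J)}{q^d},
\]
which exists by a theorem of Monsky (\cite{Monsky}). The number $\ehk(R)=\ehk(\fm)$ measures the singularity of $R$. For a formally unmixed ring it equals $1$ exactly when $R$ is regular (\cite{WatanabeYoshida, HunekeYao}). Moreover, $\ehk(R_\fp)\le\ehk(R)$ for every prime $\fp$ with $\hght\fp+\dim R/\fp=d$ (\cite{Kunz2}). Equimultiplicity theory asks when this inequality is an equality.

Smirnov answered this in terms of tight closure when $R/\fp$ is regular (\cite{Equi}). Polstra and Smirnov allowed any $\fp$, but required $R$ to be F-finite and strongly F-regular. In that case equality holds if and only if $F^e_*R/\fp F^e_*R$ is free over $R/\fp$ for all $e$ (\cite[Theorem~3.11]{PolstraSmirnov}). More recently, Smirnov obtained a necessary condition for primes of dimension one with possibly singular quotient, and extended the rigidity theorem of \cite{PolstraSmirnov} to weakly F-regular rings (\cite{Invitation}). In this paper we remove the restrictions on the singularities of $R$ and of $R/\fp$ at the same time.

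\subsection*{Overview of the results}
We start from the main theorem of \cite{Equi}. Here $\Minh(I)$ is the set of primes $P\supseteq I$ with $\dim R/P=\dim R/I$. Results of \cite{Equi} are numbered as in its arXiv version.

\begin{itheorem}[{Smirnov, \cite[Theorem~2]{Equi}}]\label{old}
Suppose that $R$ is excellent and equidimensional, or formally unmixed with a locally stable test element. For a proper ideal $I$ the following are equivalent:
\begin{enumerate}
\item[(b)] for some (equivalently, every) ideal $J$ generated by a system of parameters modulo $I$,
\[
\ehk(I+J)=\sum_{P\in\Minh(I)}\eh(J,R/P)\,\ehk(IR_P);
\]
\item[(d)] for some (equivalently, every) system of parameters $x_1,\dots,x_r$ modulo $I$, the element $x_{i+1}$ is a nonzerodivisor modulo $(\frq{(I,x_1,\dots,x_i)})^*$ for all $i<r$ and all $q$.
\end{enumerate}
\end{itheorem}

Such an ideal is called \emph{Hilbert--Kunz equimultiple}. We have omitted a further equivalent condition (c), which concerns specialization. The theorem has two limitations. First, it has no counterpart of condition (a) of the classical theory (\cite{Lipman}), namely that the analytic spread $\ell(I)$ equals $\hght I$. Question~6.1 of \cite{Equi} asks for an intrinsic invariant that plays this role. Second, condition (b) for $I=\fp$ expresses the equality $\ehk(R_\fp)=\ehk(R)$ only under the assumption that $R/\fp$ is regular.

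To address the first point, we use a projective dimension of the Frobenius powers that is uniform in $q$. For a reduced, excellent and equidimensional ring, let $\ell_F(I)$ be the least $n\ge0$ such that one element outside the minimal primes annihilates
\[
\Ext^i_R(R/\frq I,N)\quad\text{for all $i>n$, all $q$ and all finitely generated $N$.}
\]
In a general local ring we compute $\ell_F(I)$ in the completion modulo the intersection of its primes of dimension $d$.

\begin{itheorem}\label{main spread}
Let $R$ be any Noetherian local ring of characteristic $p>0$, and let $I$ be an ideal with $\hght I+\dim R/I=\dim R$. Then condition {\rm(b)} of Theorem~\ref{old} is equivalent to
\begin{enumerate}
\item[(a)] $\ell_F(I)=\hght I$.
\end{enumerate}
In particular, for the rings of Theorem~\ref{old} the conditions {\rm(a)}--{\rm(d)} are all equivalent.
\end{itheorem}

This is the extremal case of an Auslander--Buchsbaum formula that holds for every ideal (Theorem~\ref{AB}). Aberbach proved such a formula for modules of finite phantom projective dimension (\cite{Aberbach}). Ours needs no finiteness hypothesis.

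Our main result addresses the second point. The right condition at a general prime is that Frobenius is flat modulo $\fp$ up to tight closure.

\begin{itheorem}\label{main prime}
Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$. Let $\fp$ be a prime such that $\hght\fp+\dim R/\fp=\dim R$ and $R/\fp$ is formally unmixed. The following are equivalent:
\begin{enumerate}
\item[(i)] $\ehk(R_\fp)=\ehk(R)$;
\item[(ii)] $\ehk(J)=\lambda(R/J)\ehk(R)$ for every $\fm$-primary ideal $J\supseteq\fp$.
\end{enumerate}
If $R$ is excellent and equidimensional, then every prime satisfies the hypotheses, and these conditions are also equivalent to:
\begin{enumerate}
\item[(iii)] $(\frq J)^*:x^q=(\frq{(J:x)})^*$ for every ideal $J\supseteq\fp$, every $x\in R$ and every $q$.
\end{enumerate}
\end{itheorem}

Formal unmixedness cannot be dropped (Remark~\ref{sharp}). When $R/\fp$ is regular, condition (d) of Theorem~\ref{old} for $I=\fp$ consists of instances of (iii) with $J:x=J$. When all ideals are tightly closed, (iii) is the colon criterion for flatness of the Frobenius map $R/\fp\to R/\frq\fp$, so we recover the criterion of Polstra and Smirnov. The case $\fp=0$ is the Watanabe--Yoshida theorem for domains.

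The proof rests on an elementary estimate that applies to higher syzygies as well. We use it to settle a conjecture stated in the introduction of \cite{PolstraSmirnov}. The Frobenius Euler characteristics $\chi_i^F(R)$ of \cite{DPY} are recalled in Section~\ref{applications}.

\begin{itheorem}\label{main euler}
Let $R$ be an F-finite, formally unmixed local ring and let $i\ge0$. Then $\chi^F_i(R)=(-1)^i$ if and only if $R$ is regular.
\end{itheorem}

This was known for $i=0$ (\cite{WatanabeYoshida}), for $i=1$ (\cite{Li}), and for strongly F-regular rings (\cite{PolstraSmirnov}).

Question~6.2 of \cite{Equi} asks whether the components of the maximum locus of Hilbert--Kunz multiplicity are regular. If so, Theorem~\ref{old} would suffice for the study of that locus. One might also expect Hilbert--Kunz equimultiplicity to force ordinary equimultiplicity. Both expectations fail, already for strongly F-regular hypersurfaces.

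\begin{itheorem}\label{main examples}
Let $k$ be an algebraically closed field of any characteristic $p>0$.
\begin{enumerate}
\item Every nonempty affine algebraic set over $k$ is isomorphic to the maximum locus of Hilbert--Kunz multiplicity on a strongly F-regular affine hypersurface.
\item There is a strongly F-regular local hypersurface ring $R$ over $k$ and a prime $\fp$ such that $R/\fp$ is a discrete valuation ring and $\ehk(R_\fp)=\ehk(R)$, but $\eh(R_\fp)<\eh(R)$.
\end{enumerate}
\end{itheorem}

\subsection*{The structure of the paper}
Section~\ref{prelim} collects the results that we quote. Section~\ref{estimate} contains the basic estimate, and Section~\ref{spread} develops the invariant $\ell_F$. Theorems~\ref{main spread} and~\ref{main prime} are proved in Section~\ref{theory}, and Theorems~\ref{main euler} and~\ref{main examples} in Section~\ref{applications}. We close with some open problems.

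\section{Preliminaries}\label{prelim}

All rings are Noetherian of characteristic $p>0$, and $q=p^e$, $q'=p^{e'}$. We write $R^\circ$ for the complement of the minimal primes of $R$, and $F^e_*M$ for the module $M$ with scalars restricted along the $e$th Frobenius map. For a sequence $y=y_1,\dots,y_r$ we put $y^s=y_1^s,\dots,y_r^s$. A local ring is \emph{unmixed} if all of its associated primes have maximal dimension, and \emph{formally unmixed} if its completion is unmixed.

\subsection{Multiplicities}
Let $M$ be a finitely generated module such that $M/(y)M$ has finite length. We denote by $\eh(y;M)$ the Euler characteristic of the Koszul complex. It is additive on exact sequences, and it satisfies
\begin{equation}\label{symbol}
0\le\eh(y;M)\le\lambda(M/(y)M),\qquad \eh(y^s;M)=s^r\eh(y;M);
\end{equation}
see \cite{Serre}. The Hilbert--Kunz multiplicity $\ehk(J,M)=\lim\lambda(M/\frq JM)/q^d$ is also additive in $M$, and it vanishes if $\dim M<d$. Applying Frobenius to a composition series of $R/J$ gives
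\begin{equation}\label{filtration}
\ehk(J,M)\le\lambda(R/J)\ehk(\fm,M).
\end{equation}
We also need a descent formula.

\begin{theorem}[{\cite[Corollary~3.10]{Equi}}]\label{descent}
If $\fp$ is a prime of a local ring $(R,\fm)$ with $\hght\fp+\dim R/\fp=\dim R$, then
\[
\lim_{q\to\infty}\frac{\ehk(\fp+\frq\fm)}{q^{\dim R/\fp}}=\ehk(R/\fp)\ehk(R_\fp).
\]
\end{theorem}

\subsection{Tight closure}
We refer to \cite{HH1} for tight closure of ideals and modules. The tight closure of an ideal is the preimage of its tight closure in $\Rred$.

Let $R$ be a reduced excellent local ring. Then there are elements $c\in R^\circ$ such that $R_c$ is regular, and two theorems apply to any such $c$.
\begin{itemize}
\item A power of $c$ is a completely stable test element (\cite[Theorem~6.1]{HH2}). In particular, it multiplies $N^*_M$ into $N$ for all finitely generated modules $N\subseteq M$ over $R$ or over $\widehat R$.
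\item A power of $c$ annihilates $\Ext^i_R(M,N)$ for all $i>2\dim R$ and all finitely generated $M$ and $N$ (Iyengar and Takahashi, \cite[Theorem~5.3]{IT}).
\end{itemize}
Whenever we work in such a ring, $c$ denotes an element of $R^\circ$ such that $R_c$ is regular and $c$ itself has both properties.

If $R$ is also equidimensional and $\mf a\subseteq\mf b$ are $\fm$-primary, then $\ehk(\mf a)=\ehk(\mf b)$ if and only if $\mf b\subseteq\mf a^*$ (\cite[Theorem~8.17]{HH1}). We use this in the following form, taken from \cite[Section~1]{Equi}.

\begin{lemma}\label{sequence}
Let $(R,\fm)$ be reduced, excellent and equidimensional, and let $\mf a$ be $\fm$-primary. Let $\mf a_q\supseteq\frq{\mf a}$ be ideals with $\mf a_q^{[q']}\subseteq\mf a_{qq'}$ for all $q,q'$. Then $\lambda(R/\mf a_q)/q^d$ tends to $\ehk(\mf a)$ if and only if $\mf a_q\subseteq(\frq{\mf a})^*$ for all $q$.
\end{lemma}

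\begin{proof}
If the limit is $\ehk(\mf a)$, then
\[
\ehk(\frq{\mf a})\ge\ehk(\mf a_q)\ge\lim_{q'\to\infty}\lambda(R/\mf a_{qq'})/q'^{\,d}=\ehk(\frq{\mf a}),
\]
so $\mf a_q\subseteq(\frq{\mf a})^*$. Conversely, if $\mf a_q\subseteq(\frq{\mf a})^*$, then $\mf a_q\subseteq\frq{\mf a}:c$. The module $(\frq{\mf a}:c)/\frq{\mf a}$ has the same length as $R/(\frq{\mf a},c)$, and this length is $o(q^d)$.
\end{proof}

\section{A rank estimate}\label{estimate}

Suppose that $\ehk(R_\fp)=\ehk(R)$ and that $R$ is F-finite. Then the number of generators of $F^e_*R/\fp F^e_*R$ is asymptotic to its rank over $R/\fp$, so its module of relations has comparatively small rank. That module may still need many generators. The next lemma shows that its image modulo a fixed $\fm$-primary ideal is small nevertheless.

\begin{lemma}\label{rank}
Let $(D,\mf n)$ be a complete unmixed local ring, $y=y_1,\dots,y_r$ a system of parameters, and $J$ an $\mf n$-primary ideal. There is a constant $C$ such that
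\[
\lambda\big((K+JG)/JG\big)\le C\eh(y;K)
\]
for every finitely generated free $D$-module $G$ and every submodule $K\subseteq G$.
\end{lemma}

\begin{proof}
Let $k$ be a coefficient field and put $A=k[[y]]$. Then $D$ is finite over $A$, lengths over $A$ and over $D$ agree, and $\eh(y;K)=\rank_AK$. Since $D$ is unmixed, it is torsion-free over $A$, so there is an $A$-linear embedding $D\subseteq A^n$. By the Artin--Rees lemma there is $s\ge1$ such that the ideal $\mf b=(y^s)A$ satisfies $D\cap\mf bA^n\subseteq J$.

Write $G=D^\mu$ and embed it in $E=(A^n)^\mu$. Then $G\cap\mf bE\subseteq JG$. Hence $(K+JG)/JG$ is a quotient of $K/(K\cap\mf bE)\cong(K+\mf bE)/\mf bE$. By \eqref{symbol}, the length of the last module is
\[
\lambda(E/\mf bE)-\lambda\big(E/(K+\mf bE)\big)\le s^r\rank_AE-s^r\rank_A(E/K)=s^r\rank_AK.
\]
So $C=s^r$ works.
\end{proof}

\begin{theorem}\label{inequality}
Let $(R,\fm)$ be a local ring and $\fp$ a prime such that $R/\fp$ is formally unmixed of dimension $r$. For each $\fm$-primary ideal $J\supseteq\fp$ there is a constant $C$ such that for all $q$
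\[
0\le\lambda(R/J)\lambda(R/\frq\fm)-\lambda(R/\frq J)\le C\big(\lambda(R/\frq\fm)-q^r\lambda(R_\fp/\frq\fp R_\fp)\big).
\]
\end{theorem}

\begin{proof}
Write $\widehat R=k[[X]]/\mf a$, let $k'$ be an algebraic closure of $k$, and put $R'=k'[[X]]/\mf ak'[[X]]$. Then $R'$ is F-finite and flat over $R$, and its maximal ideal is $\fm R'$. So extension to $R'$ preserves lengths and multiplicities.

Let $y\subseteq R$ be a system of parameters modulo $\fp$, and put $D=R'/\fp R'$. The unmixed ring $\widehat R/\fp\widehat R$ embeds in a finite free $k[[y]]$-module, and $D$ is its base change to $k'[[y]]$. Thus $D$ embeds in a finite free $k'[[y]]$-module, so it is unmixed.

Consider the finitely generated $D$-module $M=F^e_*(R'/\frq\fp R')$. Since $k'$ is perfect, $F^e_*$ preserves length. Hence $\lambda(M/JM)=\lambda(R/\frq J)$, and $M$ is minimally generated by $\mu=\lambda(R/\frq\fm)$ elements. Choose an exact sequence
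\[
0\to K\to G\to M\to0,\qquad G=D^\mu.
\]
Then
\[
\lambda\big((K+JG)/JG\big)=\lambda(G/JG)-\lambda(M/JM)=\mu\,\lambda(R/J)-\lambda(R/\frq J).
\]
On the other hand, by \eqref{symbol} and additivity,
\[
\eh(y;M)=\eh(y^q;R/\frq\fp)=q^r\lambda(R_\fp/\frq\fp R_\fp)\eh(y;R/\fp).
\]
Therefore $\eh(y;K)=\big(\mu-q^r\lambda(R_\fp/\frq\fp R_\fp)\big)\eh(y;R/\fp)$. The assertion follows from Lemma~\ref{rank}, whose constant does not depend on $G$ or $K$.
\end{proof}

Dividing by $q^d$ gives a quantitative form of one implication in Theorem~\ref{main prime}.

\begin{corollary}\label{quantitative}
If in addition $\hght\fp+\dim R/\fp=\dim R$, then
\[
0\le\lambda(R/J)\ehk(R)-\ehk(J)\le C\big(\ehk(R)-\ehk(R_\fp)\big).
\]
\end{corollary}

\section{An analytic spread for tight closure}\label{spread}

Until Definition~\ref{general def}, the ring $(R,\fm)$ is reduced, excellent and equidimensional of dimension $d$, and $I$ is a proper ideal. Call a family of $R$-modules \emph{negligible} if a single element of $R^\circ$ annihilates all of its members. This property passes to subquotients and to extensions.

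\begin{definition}\label{def spread}
The \emph{Frobenius spread} $\ell_F(I)$ is the least $n\ge0$ such that the modules $\Ext^i_R(R/\frq I,N)$ form a negligible family, where $i>n$, $q$ is arbitrary, and $N$ ranges over the finitely generated $R$-modules. We let $\delta(I)$ be the least $j$ such that the family $\{H^j_\fm(R/\frq I)\}_q$ is not negligible.
\end{definition}

\subsection{Depth}
The number $\delta(I)$ is a form of the phantom depth of $R/I$ introduced in \cite{Aberbach}. The next two lemmas are close to Epstein's description of phantom depth by Koszul homology (\cite{Epstein}). We include proofs because we need the comparison with local cohomology.

\begin{lemma}\label{koszul}
Let $y=y_1,\dots,y_r\in\fm$ be such that $I+(y)$ is $\fm$-primary. Then $\delta(I)$ is the least $j$ for which the Koszul cohomology modules $\{H^j(y^q;R/\frq I)\}_q$ do not form a negligible family. Any test element annihilates $H^j_\fm(R/\frq I)$ for all $j<\delta(I)$ and all $q$. In particular, $\delta(I)\le\dim R/I$ and $\delta(I)=\delta(I\widehat R)$.
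\end{lemma}

\begin{proof}
Let $u$ be the least $j$ for which the Koszul family is not negligible. We have $H^r(y^q;R/\frq I)=R/\frq{(I,y)}$, so $u\le r$ by Krull's intersection theorem. The spectral sequence
\[
H^a\big(y^q;H^b_\fm(R/\frq I)\big)\Longrightarrow H^{a+b}(y^q;R/\frq I)
\]
shows that $\delta(I)\le u$.

Now fix $j<u$ and $s\ge1$. For elements $f,g$ and a sequence $z$ there is an exact sequence $H^j(f,z;M)\to H^j(fg,z;M)\to H^j(g,z;M)$. Applying it repeatedly, we find $b\in R^\circ$, depending on $s$, that annihilates $H^j(y^{sq};R/\frq I)$ for all $q$. Let $\xi$ be a cocycle of degree $j$ in $K^\bullet(y^{sq};R/\frq I)$. The $e'$th Frobenius functor takes this complex to $K^\bullet(y^{sqq'};R/I^{[qq']})$, and $b\xi^{q'}$ is a coboundary there for every $q'$. Thus $\xi$ lies in the tight closure of the module of coboundaries. Consequently any test element annihilates $H^j(y^{sq};R/\frq I)$ for all $s$ and $q$. It then annihilates the direct limit over $s$, which is $H^j_\fm(R/\frq I)$. Hence $\delta(I)=u$.

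Taking $y$ to be a system of parameters modulo $I$ gives $\delta(I)\le\dim R/I$. Finally, $\delta(I)$ is the least $j$ for which $c$ fails to annihilate some $H^j_\fm(R/\frq I)$. The same description applies to $\delta(I\widehat R)$, because $c$ is a test element of $\widehat R$.
\end{proof}

We say that $x\in\fm$ is \emph{tightly regular} modulo $I$ if it is a nonzerodivisor modulo $(\frq I)^*$ for every $q$.

\begin{lemma}\label{regular}
\begin{enumerate}
\item If $x$ is tightly regular modulo $I$, then $\delta(I+(x))=\delta(I)-1$.
\item We have $\delta(I)=0$ if and only if $\fm$ is associated to $R/(\frq I)^*$ for some $q$.
\item If $R$ is complete and $\delta(I)>0$, then some element is tightly regular modulo $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ generate $\fm$, and put $M=R/\frq I$ and $T=(0:_Mx^q)$. Then $T\subseteq(\frq I)^*/\frq I$, so $cT=0$. For every $j$ there is an exact sequence
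\[
H^j(y^q;T)\to H^j(x^q,y^q;M)\to H^{j-1}(y^q;M/x^qM)\to H^{j+1}(y^q;T).
\]
As $q$ varies, the second term is negligible exactly when the third is. Apply Lemma~\ref{koszul} to $I$ with the sequence $x,y$, and to $I+(x)$ with the sequence $y$.

(2) If $\fm$ is not associated to any $R/(\frq I)^*$, then $H^0_\fm(R/\frq I)\subseteq(\frq I)^*/\frq I$, and $c$ annihilates this module. Conversely, suppose that $\delta(I)>0$ and $\fm u\subseteq(\frq I)^*$. Then $cu^{q'}$ defines an element of $H^0_\fm(R/I^{[qq']})$, so $c^2u^{q'}\in I^{[qq']}$ for all $q'$. Hence $u\in(\frq I)^*$.

(3) By (2), the associated primes of the modules $R/(\frq I)^*$ form a countable set that does not contain $\fm$. Countable prime avoidance holds in complete local rings (\cite{Burch}).
\end{proof}

\subsection{An Auslander--Buchsbaum formula}

\begin{theorem}\label{AB}
For every proper ideal $I$ we have $\ell_F(I)+\delta(I)=d$.
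\end{theorem}

\begin{proof}
Let $\omega$ be a dualizing complex of $\widehat R$, shifted so that $\Ext^i_{\widehat R}(\widehat M,\omega)$ is Matlis dual to $H^{d-i}_\fm(M)$ for all finitely generated $R$-modules $M$. The ring $\widehat R$ is equidimensional and $\widehat R_c$ is regular, so $\omega_c$ is an invertible module placed in degree $0$. Therefore each of $\omega_c$ and $\widehat R_c$ is a direct summand of a finite sum of copies of the other. Morphisms in the bounded derived category of finitely generated modules commute with localization. So there is $a\ge1$ such that multiplication by $c^a$ on each of $\omega$ and $\widehat R$ factors through a finite sum of copies of the other.

It follows that if $b\in R$ annihilates one of the modules $\Ext^i_R(M,R)$ and $H^{d-i}_\fm(M)$, then $c^ab$ annihilates the other. Hence $\{\Ext^i_R(R/\frq I,R)\}_q$ is negligible for each $i>d-\delta(I)$, and is not negligible for $i=d-\delta(I)$. The latter fact gives $\ell_F(I)\ge d-\delta(I)$.

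For the opposite inequality, recall that $c$ annihilates $\Ext^i_R(R/\frq I,N)$ for all $i>2d$, all $q$ and all finitely generated $N$. An exact sequence $0\to N'\to R^m\to N\to0$ yields an exact sequence
\[
\Ext^i_R(R/\frq I,R)^m\to\Ext^i_R(R/\frq I,N)\to\Ext^{i+1}_R(R/\frq I,N').
\]
By descending induction on $i$, the family $\{\Ext^i_R(R/\frq I,N)\}_{q,N}$ is negligible for each $i$ with $d-\delta(I)<i\le2d$. Thus $\ell_F(I)\le d-\delta(I)$.
\end{proof}

Several familiar properties of the analytic spread now have counterparts.

\begin{corollary}\label{properties}
\begin{enumerate}
\item $\hght I\le\ell_F(I)\le d$.
\item $\ell_F(I)=d$ if and only if $\fm$ is associated to $R/(\frq I)^*$ for some $q$.
\item $\ell_F(I)=\ell_F(I^*)=\ell_F(I\widehat R)$.
\item $\ell_F(IR_\fp)\le\ell_F(I)$ for every prime $\fp\supseteq I$.
\item If $R$ is regular, then $\ell_F(I)=\pd R/I$.
\end{enumerate}
\end{corollary}

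\begin{proof}
Parts (1), (2) and the statement about $\widehat R$ follow from Theorem~\ref{AB} and Lemmas~\ref{koszul} and~\ref{regular}. We have $\ell_F(I)=\ell_F(I^*)$ because $c$ annihilates $\frq{(I^*)}/\frq I$ for all $q$. Part (4) is immediate from the definition. If $R$ is regular, then $1$ is a test element and $\depth R/\frq I=\depth R/I$. So $\delta(I)=\depth R/I$, which gives (5).
\end{proof}

\begin{definition}\label{general def}
For an arbitrary local ring $R$, let $\overline R$ be the quotient of $\widehat R$ by the intersection of its primes of dimension $\dim R$. We put $\ell_F(I)=\ell_F(I\overline R)$.
\end{definition}

The ring $\overline R$ is complete, reduced and equidimensional. If $R$ is excellent and equidimensional, then $\overline R$ is the completion of $\Rred$, so $\ell_F(I)=\ell_F(I\Rred)$ by Corollary~\ref{properties}(3). In particular, the two definitions agree.

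\section{Equimultiplicity theory}\label{theory}

\subsection{Equimultiple ideals}

\begin{proof}[Proof of Theorem~\ref{main spread}]
Put $r=\dim R/I$, and let $J$ be generated by a system of parameters $x=x_1,\dots,x_r$ modulo $I$. We show that the formula in (b) holds for this $J$ if and only if (a) holds.

We first reduce to $\overline R$. The formula holds in $R$ if and only if it holds in $\widehat R$ (\cite[Lemma~4.22]{Equi}), so we may assume that $R$ is complete. Every $P\in\Minh(I)$ has height $d-r$, and hence contains a prime of dimension $d$. Thus $\Minh(I\overline R)$ is identified with $\Minh(I)$, the heights of these primes are unchanged, and $\hght I\overline R=d-r=\hght I$. For a finitely generated module $M$ put
\[
\Delta(M)=\ehk(I+J,M)-\sum_{P\in\Minh(I)}\eh(J,R/P)\ehk(IR_P,M_P).
\]
The function $\Delta$ is additive. It is nonnegative because \eqref{symbol} gives
\[
\lambda(M/\frq{(I+J)}M)\ge\eh(x^q;M/\frq IM)=q^r\sum_{P\in\Minh(I)}\eh(J,R/P)\lambda(M_P/\frq IM_P).
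\]
In particular, $\Delta(M)=0$ if $\dim M<d$. So each of the conditions $\Delta(R)=0$ and $\Delta(\overline R)=0$ is equivalent to the vanishing of $\Delta(R/Q)$ for all primes $Q$ of dimension $d$. We may therefore assume that $R=\overline R$. Then Theorem~\ref{old} applies, and by Theorem~\ref{AB} condition (a) says that $\delta(I)=r$.

If the formula holds, then by Theorem~\ref{old} each $x_{i+1}$ is tightly regular modulo $(I,x_1,\dots,x_i)$. Lemma~\ref{regular}(1) gives $\delta(I)=r+\delta(I+J)=r$.

Conversely, suppose that $\delta(I)=r$. Parts (1) and (3) of Lemma~\ref{regular} produce $z_1,\dots,z_r$ such that each $z_{i+1}$ is tightly regular modulo $(I,z_1,\dots,z_i)$. An ideal and its tight closure have the same minimal primes, so $z_1,\dots,z_r$ is a system of parameters modulo $I$. Thus condition (d) of Theorem~\ref{old} holds, and hence so does the formula for $J$.

The rings of Theorem~\ref{old} are equidimensional and catenary, so all of their proper ideals satisfy $\hght I+\dim R/I=\dim R$. This gives the last assertion.
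\end{proof}

\subsection{Arbitrary primes}

\begin{proof}[Proof of Theorem~\ref{main prime}]
The implication (i) $\Rightarrow$ (ii) is Corollary~\ref{quantitative}. For the converse, apply (ii) to $J=\fp+\frq\fm$, divide by $q^{\dim R/\fp}$, and let $q\to\infty$. By Theorem~\ref{descent} we obtain
\[
\ehk(R/\fp)\ehk(R_\fp)=\ehk(R/\fp)\ehk(R),
\]
which is (i).

Now let $R$ be excellent and equidimensional. The hypotheses on $\fp$ hold because $R$ is catenary and excellent local domains are formally unmixed. Put $S=\Rred$. By \eqref{filtration} and additivity, the equality in (ii) holds if and only if $\ehk(J,R/Q)=\lambda(R/J)\ehk(\fm,R/Q)$ for every minimal prime $Q$. Hence (ii) is equivalent to
\begin{equation}\label{reduced}
\ehk(JS)=\lambda(R/J)\ehk(S)\quad\text{for all $\fm$-primary $J\supseteq\fp$.}
\end{equation}

Assume \eqref{reduced}. In (iii) the inclusion $\supseteq$ always holds, and equality is clear if $x\in J$ or if $x$ is a unit. So let $x\in\fm\setminus J$, and suppose first that $J$ is $\fm$-primary. Put $\mf a=J:_Rx$ and $\mf a_q=\frq JS:_Sx^q$. We have
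\begin{equation}\label{colon}
\lambda(S/\mf a_q)=\lambda(S/\frq JS)-\lambda(S/\frq{(J,x)}S),
\end{equation}
and likewise $\lambda(R/\mf a)=\lambda(R/J)-\lambda(R/(J,x))$. The three ideals $J$, $(J,x)$ and $\mf a$ contain $\fp$, so \eqref{reduced} gives
\[
\lim_{q\to\infty}\lambda(S/\mf a_q)/q^d=\lambda(R/\mf a)\ehk(S)=\ehk(\mf aS).
\]
By Lemma~\ref{sequence}, $\mf a_q\subseteq(\frq{\mf a}S)^*$ for all $q$. If $ux^q\in(\frq JS)^*$, then $cu^{q'}\in\mf a_{qq'}$. Hence $c^2u^{q'}\in\mf a^{[qq']}S$ for all $q'$, and so $u\in(\frq{\mf a}S)^*$. This proves (iii) for $\fm$-primary $J$.

For general $J\supseteq\fp$, the Artin--Rees lemma gives $n_0$ such that $(J+\fm^{n+n_0}):x\subseteq(J:x)+\fm^n$ for all $n$. Let $u\in(\frq J)^*:x^q$. The case already treated shows that $u\in(\frq{(J:x)}+\fm^n)^*$ for all $n\ge1$. Thus, in $S$, we have $cu^{q'}\in(J:x)^{[qq']}S+\fm^nS$ for all $n$ and $q'$. By Krull's intersection theorem, $u\in(\frq{(J:x)})^*$.

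Finally, assume (iii). We prove \eqref{reduced} by induction on $\lambda(R/J)$, the case $J=\fm$ being trivial. If $J\ne\fm$, choose $x\in\fm$ with $J:x=\fm$. Then $\mf a_q=\frq JS:_Sx^q$ lies between $\frq\fm S$ and $(\frq\fm S)^*$. Lemma~\ref{sequence} and \eqref{colon} give $\ehk(JS)=\ehk((J,x)S)+\ehk(S)$, which completes the induction.
\end{proof}

\begin{remark}\label{sharp}
The theorem fails without formal unmixedness. By a theorem of Lech (\cite{Lech}), there is a local domain $R$ with completion $k[[x,y,z]]/(xz,yz)$. For $\fp=0$ we have $\ehk(R)=1=\ehk(R_\fp)$. However, the ideal $J=(x,y,z^2)\widehat R\cap R$ has colength $2$ and $\ehk(J)=1$.
\end{remark}

Above a prime at which the multiplicity does not drop, the Frobenius spread behaves as it does in a regular ring.

\begin{corollary}\label{stratum}
Let $R$ be an excellent equidimensional local ring, and suppose that $\ehk(R_\fp)=\ehk(R)$. Then $\ell_F(J)=\dim R-\depth R/J$ for every proper ideal $J\supseteq\fp$. In particular, such an ideal $J$ is Hilbert--Kunz equimultiple if and only if $R/J$ is Cohen--Macaulay.
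\end{corollary}

\begin{proof}
Put $S=\Rred$. We show that $\delta(JS)=\depth R/J$ by induction on the depth. If the depth is zero, choose $x$ with $J:x=\fm$. Condition (iii) with $q=1$ gives $J^*:x=\fm$, so $\delta(JS)=0$ by Lemma~\ref{regular}(2). Otherwise choose $x\in\fm$ with $J:x=J$. By (iii), $x$ is tightly regular modulo $JS$, and Lemma~\ref{regular}(1) applies. Now use Theorems~\ref{AB} and~\ref{main spread}.
\end{proof}

Thus the conditions of Theorem~\ref{old} fail for $I=\fp$ whenever $\ehk(R_\fp)=\ehk(R)$ and $R/\fp$ is not Cohen--Macaulay. By Theorem~\ref{main examples}(1), this happens even for components of the maximum locus.

\section{Applications}\label{applications}

\subsection{Frobenius Euler characteristics}
Let $(R,\fm,k)$ be F-finite of dimension $d$, and put $\rho_e=q^d[k:k^q]$. Define
\[
\beta_i^e=\dim_k\Tor_i^R(F^e_*R,k),\qquad\chi_i^e=\sum_{j=0}^i(-1)^{i-j}\beta_j^e.
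\]
The Frobenius Betti number $\beta_i^F(R)$ and the Frobenius Euler characteristic $\chi_i^F(R)$ are the limits of $\beta_i^e/\rho_e$ and $\chi_i^e/\rho_e$. Aberbach and Li proved that $R$ is regular if $\beta_j^F(R)=0$ for some $j\ge1$ (\cite{AberbachLi}).

\begin{proof}[Proof of Theorem~\ref{main euler}]
If $R$ is regular, then $F^e_*R$ is free of rank $\rho_e$ (\cite{Kunz1}), so $\chi_i^F(R)=(-1)^i$. For the converse we may assume that $R$ is complete. It suffices to show that $\beta_{i+1}^e=o(\rho_e)$.

Let $y$ be a system of parameters and let $K_\bullet$ be its Koszul complex. For $n\gg0$, the subcomplex $L_\bullet$ with $L_j=(y)^{n-j}K_j$ is exact (\cite[Chapter~IV.A.3]{Serre}). Fix such an $n$ and put $J=(y)^n$. The surjection $R/J\to k$ factors through the complex $K_\bullet/L_\bullet$, whose term of degree zero is $R/J$ and which is quasi-isomorphic to $K_\bullet$. Hence the map
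\[
\theta_e\colon\Tor_{i+1}^R(F^e_*R,R/J)\to\Tor_{i+1}^R(F^e_*R,k)
\]
factors through $H_{i+1}(y;F^e_*R)$. This module has length $[k:k^q]\,\lambda(H_{i+1}(y^q;R))$. It is known that $\lambda(H_j(y^q;R))=o(q^d)$ for $j\ge1$ (see \cite[Section~7.3]{Roberts}). So the image of $\theta_e$ has length $o(\rho_e)$.

We now bound the cokernel. Let $(G_\bullet,\partial)$ be the minimal free resolution of $F^e_*R$, and let $\Omega\subseteq G_i$ be the image of $\partial_{i+1}$. We have $\eh(y;F^e_*R)=\rho_e\eh(y;R)$, so additivity and the hypothesis give
\[
\eh(y;\Omega)=\big(\chi_i^e-(-1)^i\rho_e\big)\eh(y;R)=o(\rho_e).
\]
By Lemma~\ref{rank}, the image $(\Omega+JG_i)/JG_i$ of $\partial_{i+1}\otimes R/J$ has length $o(\rho_e)$. Equivalently, the kernel $Z$ of this map has colength $o(\rho_e)$ in $G_{i+1}/JG_{i+1}$. The image of $\theta_e$ is the image of $Z$ in $G_{i+1}/\fm G_{i+1}=\Tor_{i+1}^R(F^e_*R,k)$. So the cokernel of $\theta_e$ also has length $o(\rho_e)$, and therefore $\beta_{i+1}^e=o(\rho_e)$.
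\end{proof}

\subsection{A class of strongly F-regular hypersurfaces}
For an element $h$ of a regular local ring $(A,\mf n)$ put
\[
\psi_q(h)=\lambda\big(((h)+\frq{\mf n})/\frq{\mf n}\big)/q^{\dim A}=1-\lambda\big(A/((h)+\frq{\mf n})\big)/q^{\dim A}.
\]
The following computation is an instance of the method of Han and Monsky (\cite{HanMonsky}).

\begin{lemma}\label{hypersurface}
Let $(A,\mf n)$ be an F-finite regular local ring, $0\ne g\in\mf n$, and $r\ge2$. Put
\[
R=A[u_1,\dots,u_r]_{(\mf n,u)}/(u_1\cdots u_r-g).
\]
Then $R$ is strongly F-regular, and
\[
\frac{\lambda(R/\frq\fm)}{q^{\dim R}}=q^{1-r}\sum_{a=1}^qb_a\big(1-\psi_q(g^a)\big),
\]
where $b_a$ is the number of $\alpha\in\mathbb N^r$ with $\min\alpha_j=0$ and $\max\alpha_j=q-a$. For $r=2$ we have $b_a=2$ if $a<q$, and $b_q=1$.
\end{lemma}

\begin{proof}
Let $T=u_1\cdots u_r$. The monomials $u^\alpha$ with $\min\alpha_j=0$ give a decomposition of $A[T]$-modules
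\begin{equation}\label{blocks}
A[u]/(u_1^q,\dots,u_r^q)\cong\bigoplus_{a=1}^q\big(A[T]/(T^a)\big)^{b_a}.
\end{equation}
Reducing modulo $T-g$ and $\frq{\mf n}$ yields the formula.

The element $v=u_2\cdots u_r$ is a nonzerodivisor on $R$, and $R_v$ is regular. The coefficient of $u_1^{q-2}v^{q-1}$ in $v(T-g)^{q-1}$ is $g$, which is not in $\frq{\mf n}$ for large $q$. Hence $v(T-g)^{q-1}\notin\frq{(\mf n,u)}$ for large $q$, and $R$ is strongly F-regular by Glassbrenner's criterion (\cite{Glassbrenner}).
\end{proof}

\subsection{Singular maximum loci}
The next proposition proves Theorem~\ref{main examples}(1).

\begin{proposition}\label{murphy}
Let $k$ be algebraically closed, and let $g_1,\dots,g_s$ generate a proper ideal of $B=k[t_1,\dots,t_n]$. In $A=B[z_0,\dots,z_s]$ put
\[
h_0=z_0^4,\qquad h_i=z_i(z_i-g_i^2)\quad(1\le i\le s),\qquad H=h_0h_1\cdots h_s.
\]
Then $R=A[u,v]/(uv-H)$ is strongly F-regular, and the maximum locus of Hilbert--Kunz multiplicity on $\Spec R$ is
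\[
Z=V(u,v,z_0,\dots,z_s,g_1,\dots,g_s).
\]
\end{proposition}

\begin{proof}
The domain $R$ is regular outside $V(u,v)$, so it is strongly F-regular by Lemma~\ref{hypersurface}. Consider a prime of $R$ of the form $(\mf q,u,v)$, where
\[
\mf q=\mf q_0A+(z_0-\zeta_0,\dots,z_s-\zeta_s),\qquad\mf q_0\in\Spec B,\quad\zeta_i\in k,\quad H\in\mf q.
\]
All primes in $Z$, and all maximal ideals containing $u$ and $v$, have this form. Put $C=B_{\mf q_0}/\frq{\mf q_0}B_{\mf q_0}$ and $E_i=C[z_i]/(z_i-\zeta_i)^q$. Then $A_{\mf q}/\frq{\mf q}A_{\mf q}=E_0\otimes_C\dots\otimes_CE_s$.

Each $h_i$ is a product of factors $z_i-\gamma$ with $\gamma\in B$. Let $\epsilon_i$ be the number of these factors that lie in $\mf q$, counted with multiplicity. Thus $\epsilon_0\le4$ and $\epsilon_i\le2$ for $i\ge1$, and equality holds for all $i$ exactly when $(\mf q,u,v)\in Z$.

We claim that for $a\le q/4$ the $C$-module $E_i/h_i^aE_i$ is free of rank $\epsilon_ia$. This is clear if $i=0$ or $\epsilon_i=0$. If $\epsilon_i=1$, then $h_i$ is a unit multiple of $z_i-\gamma$ in $E_i$, where $\gamma-\zeta_i\in\mf q_0$. Then $E_i=C[z_i]/(z_i-\gamma)^q$, and the claim follows. If $\epsilon_i=2$, then $\zeta_i=0$ and $g_i^q=0$ in $C$. Expand
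\[
z_i^{q-a}=\big((z_i-g_i^2)+g_i^2\big)^{q-a}.
\]
Each term is divisible by $(z_i-g_i^2)^a$ or by $g_i^{2(q-2a)}$, and the latter is zero because $2(q-2a)\ge q$. So $z_i^q\in h_i^aC[z_i]$. Hence $E_i/h_i^aE_i=C[z_i]/(h_i^a)$, which is free of rank $2a$. This proves the claim.

It follows that $h_i^aE_i$ is a free direct summand of $E_i$ of rank $q-\epsilon_ia$. Taking the tensor product, we obtain
\[
\psi_q(H^a)=\prod_{i=0}^s(1-\epsilon_ia/q)\qquad\text{for }a\le q/4.
\]
For $a>q/4$ we have $\psi_q(H^a)\ge0$, with equality if $z_0\in\mf q$. Lemma~\ref{hypersurface} now gives
\[
\ehk(R_{(\mf q,u,v)})\le2-2\int_0^{1/4}\prod_{i=0}^s(1-\epsilon_i\sigma)\,d\sigma,
\]
with equality on $Z$. The right-hand side is strictly increasing in each $\epsilon_i$, and it is greater than $1$. So the multiplicity is constant on $Z$, and it is strictly smaller at every maximal ideal outside $Z$. Finally, any prime outside $Z$ is contained in a maximal ideal outside $Z$, and the multiplicity does not increase under localization.
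\end{proof}

\subsection{Comparison with Hilbert--Samuel multiplicity}
We now prove Theorem~\ref{main examples}(2). In our example the entire Hilbert--Kunz function is preserved by localization.

\begin{proposition}\label{jump}
Let $k$ be a perfect field, let $n\ge4$ be a power of $p$, and put $f=z^n+x^{n-2}(y^2+tx)$. Let $R$ be the localization at the origin of
\[
k[t,x,y,z,w,u_1,\dots,u_{2n}]/(u_1\cdots u_{2n}-w^nf),
\]
and let $\fp=(x,y,z,w,u_1,\dots,u_{2n})$. Then $R$ is strongly F-regular, $R/\fp=k[t]_{(t)}$, and
\[
\lambda(R/\frq\fm)=q\,\lambda(R_\fp/\frq\fp R_\fp)\quad\text{for all $q$.}
\]
However, $\eh(R)=2n$ and $\eh(R_\fp)=2n-1$.
\end{proposition}

\begin{proof}
The multiplicities are the orders of the defining equation at $\fm$ and at $\fp$. By Lemma~\ref{hypersurface}, it remains to show that $\psi_q(w^{na}f^a)$ takes the same value at the primes $(t,x,y,z,w)$ and $(x,y,z,w)$ of $k[t,x,y,z,w]$. Both values are zero if $na\ge q$. Otherwise write $q=nq'$, so that $a<q'$. At either prime $\psi_q(w^{na}f^a)=(1-na/q)\psi_q(f^a)$. It therefore suffices to prove that
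\[
N=k[t,x,y,z]/(x^q,y^q,z^q,f^a)
\]
is free over $k[t]$. Indeed, if its rank is $\nu$, then $\psi_q(f^a)=1-\nu/q^3$ at both primes.

Put $g=x^{n-2}(y^2+tx)$ and $\mf b=(x^n,y^n,g)\subseteq k[t,x,y]$. Since $y^4\in(x^2,y^2+tx)$ and $n\ge4$, we have
\[
\mf b:x^{n-2}=(x^2,y^2+tx),\qquad\mf b+(x^{n-2})=(x^{n-2},y^n).
\]
The quotients by these two ideals are finite free $k[t]$-modules. Hence so is $k[t,x,y]/\mf b$, and $\mf b$ is $(x,y)$-primary. The Frobenius map of $k[t,x,y]$ is flat, so $\mf b^{[q']}=(x^q,y^q,g^{q'})$ is $(x,y)$-primary as well. Thus $C=k[t,x,y]/\mf b^{[q']}$ is finite and torsion-free over $k[t]$, and hence free.

Because $f^{q'}=z^q+g^{q'}$ is a multiple of $f^a$, we have
\[
(x^q,y^q,z^q,f^a)=(x^q,y^q,g^{q'},f^a).
\]
So $N=C[z]/(f^a)$. This is free over $C$, since $f^a$ is monic in $z$.
\end{proof}

By Corollary~\ref{stratum} and the classical criterion (\cite{Lipman}), this prime satisfies $\ell_F(\fp)=\hght\fp<\ell(\fp)$. The opposite behavior occurs on the characteristic two hypersurface of Brenner and Monsky (\cite{BrennerMonsky}), where Hilbert--Kunz multiplicity takes infinitely many values (\cite{Equi}). So neither of $\ell$ and $\ell_F$ bounds the other.

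We record that the latter phenomenon occurs in every characteristic. This only requires combining known ingredients: the torsion below was found by Katzman (\cite{Katzman}), and hypersurfaces $uv+g$ built from Monsky's quartics were studied in \cite{ASS}.

\begin{proposition}\label{infinite}
Let $k=\overline{\mathbb F}_p$ and $g=xy(x-y)(x-ty)$. Then Hilbert--Kunz multiplicity takes infinitely many values on the strongly F-regular ring $R=k[t,x,y,u,v]/(uv-g)$.
\end{proposition}

\begin{proof}
Let $\fp=(x,y,u,v)$ and $\fm_\alpha=(\fp,t-\alpha)$. Grade $N=k[t][x,y]/(x^q,y^q,g)$ by the degree in $x$ and $y$. By \eqref{blocks}, the component $N_{q+1}$ is a direct summand of $R/\frq\fp$ as a $k[t]$-module.

Specialize $t$ to an element $\alpha\ne0,1$ of a field containing $k$. Evaluation at the zeros $(1,0)$, $(0,1)$, $(1,1)$, $(\alpha,1)$ of $g$ identifies the forms of degree $q+1\ge3$ modulo $g$ with a space of dimension four. The images of $x^{q+1},x^qy,xy^q,y^{q+1}$ have determinant $\pm(\alpha^q-\alpha)$. Hence $N_{q+1}$ is a torsion $k[t]$-module whose support contains $\mathbb F_q\setminus\{0,1\}$.

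So for every $\alpha\in k\setminus\{0,1\}$ there is $q$ such that $\fm_\alpha$ is associated to $R/\frq\fp$. All ideals of $R_{\fm_\alpha}$ are tightly closed. Thus condition (iii) of Theorem~\ref{main prime} fails for the ideal $\fp$ and the element $t-\alpha$, and $\ehk(R_{\fm_\alpha})>\ehk(R_\fp)$. By upper semicontinuity (\cite{Semicontinuity}), for each $\varepsilon>0$ all but finitely many of these values are less than $\ehk(R_\fp)+\varepsilon$. So there are infinitely many of them.
\end{proof}

\section{Open problems}

Our description of $\ell_F(I)$ is homological. We have not obtained a geometric one, such as the description of $\ell(I)$ by the fiber cone.

\begin{question}
Is $\ell_F(I)$ the dimension of a space or of a graded algebra naturally attached to $I$?
\end{question}

Proposition~\ref{jump} relies on the identity $f^{q'}=z^q+g^{q'}$, and the multiplicity of the ring is larger than $p$.

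\begin{question}
Let $R$ be strongly F-regular, with $p$ large compared to $\dim R$ and $\eh(R)$. Does $\ehk(R_\fp)=\ehk(R)$ imply that $\eh(R_\fp)=\eh(R)$?
\end{question}

Formal unmixedness is needed in Theorem~\ref{main euler} for $i=0$, as the ring of Remark~\ref{sharp} shows after completion.

\begin{question}
Does Theorem~\ref{main euler} hold for all F-finite local rings when $i\ge1$?
\end{question}

\end{document}
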